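\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\BCC}{\mathsf{BCC}}
\newcommand{\FCC}{\mathsf{FCC}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Maximal Theta Functions in Dimension Three]{Maximal Theta Functions in Dimension Three\\--\\Optimality of the BCC and FCC Lattices at Every Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'etermin and Faulhuber showed that the hexagonal lattice maximizes the centered and the alternating theta function among planar lattices. With Steinerberger, they extended this to the minimum over all shifts and all phases. We solve the latter problem in dimension three. For every Gaussian, the body-centered cubic lattice is the unique maximizer of the minimum of the shifted theta function among lattices of fixed volume. The face-centered cubic lattice is the unique maximizer for the charged theta function. Unlike in the plane, the result fails if only half-periods are allowed as shifts, and it fails for general completely monotone potentials.
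\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Sums of Gaussians over a lattice link sphere packings and coverings to heat kernels on flat tori and to energies of crystals. It is rare that one lattice is extremal for all Gaussians at once. For the minimization of energy, this is the universal optimality of Cohn and Kumar \cite{CK07}. It holds for the $\mathsf{E}_8$ and the Leech lattice \cite{CKMRV}. For the hexagonal lattice, Montgomery \cite{Mon} proved it among lattices, and a proof among all configurations has recently been announced \cite{OAI}. In dimension 3 it fails. As conjectured in \cite{SS} and shown in a preprint of Luo and Wei \cite{LW}, the minimizing lattice changes with the scale from the body-centered to the face-centered cubic lattice,
\[
\BCC=4^{-1/3}\{n\in\Z^3\mid n_1\equiv n_2\equiv n_3 \bmod 2\},\qquad \FCC=\BCC^*.
\]

This work is about the accompanying maximization problem. For a lattice $\L\subset\R^d$ of volume 1 and $\alpha>0$, the \emph{shifted} and the \emph{charged lattice theta function} are
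\[
\theta_\L(z;\alpha)=\sum_{\lambda\in\L}e^{-\pi\alpha|\lambda-z|^2},
\qquad
\widehat\theta_\L(z;\alpha)=\sum_{\lambda\in\L}e^{-\pi\alpha|\lambda|^2}\cos(2\pi\lambda\cdot z).
\]
Poisson summation relates them by
\begin{equation}\label{eq_functional}
\theta_\L(z;\alpha)=\alpha^{-d/2}\,\widehat\theta_{\L^*}(z;1/\alpha).
\end{equation}
At half-periods they give the centered and the alternating theta functions of B\'etermin and Faulhuber \cite{BF}. The main result of \cite{BF} implies that, for $d=2$ and all $\alpha$, the hexagonal lattice is the unique maximizer of
\[
\theta^c_\L(\alpha):=\min_{c\in\frac12\L}\theta_\L(c;\alpha).
\]
B\'etermin, Faulhuber and Steinerberger \cite{BFS} then proved the same for the minimum over all $z\in\R^2$, and asked about higher dimensions. This minimum is the Gaussian polarization of $\L$, or the lowest temperature on the torus $\R^d/\L$. Its charged counterpart governs Born's problem on optimal charge distributions \cite{BK}. For $d\geq3$, the location of the minimum has been studied for individual lattices \cite{BP,BMVZ}. To our knowledge, the maximizing lattice has not been determined in any dimension $d\geq3$ for any $\alpha$.

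We show that in dimension 3, in contrast to the energy problem, the optimizer does not depend on the scale.

\begin{theorem}[Main Result]\label{thm_main}
Let $\alpha>0$ and $q=e^{-2^{1/3}\pi\alpha}$. Every lattice $\L\subset\R^3$ of volume 1 satisfies
\[
\min_{z\in\R^3}\theta_\L(z;\alpha)\leq\min_{z\in\R^3}\theta_{\BCC}(z;\alpha)
\]
and
\[
\min_{z\in\R^3}\widehat\theta_\L(z;\alpha)\leq\min_{z\in\R^3}\widehat\theta_{\FCC}(z;\alpha)=\prod_{n\geq1}\frac{(1-q^n)^4}{1-q^{4n}}.
\]
Equality holds if and only if $\L$ is isometric to $\BCC$, respectively to $\FCC$.
\end{theorem}

The theorem interpolates between Gauss's theorem on the densest lattice packing and Bambah's theorem on the thinnest lattice covering \cite{Bam}. Along the way we show that the minimum for $\BCC$, which is similar to $\mathsf{A}_3^*$, is attained at the deep holes for all $\alpha$. This case was left open in \cite{BMVZ}.

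The planar results hold for half-periods and pass to all completely monotone potentials of sufficient decay. One would hope for the same here, and for an analogue in the next dimensions. All three extensions are false.

\begin{theorem}\label{thm_sharp}
Consider lattices of volume 1 in $\R^d$.
\begin{enumerate}
\item For $d\in\{3,8,24\}$, no lattice maximizes $\theta^c_\L(\alpha)$ for all $\alpha>0$.
\item For $d=3$, there is a completely monotone function $f$, a positive combination of two decaying exponentials, for which $\BCC$ does not maximize $\min_z\sum_{\lambda\in\L}f(|\lambda-z|^2)$.
\item For $4\leq d\leq8$, no lattice maximizes $\min_z\theta_\L(z;\alpha)$ for all $\alpha>0$.
\end{enumerate}
\end{theorem}

We make no claim about configurations which are not lattices.

As in \cite{BFS}, we bound the minimum by the values at well-chosen points. By Theorem \ref{thm_sharp}(2), the choice must now depend on $\alpha$. The key tool is Lemma \ref{lem_compare}, which compares an arbitrary lattice with an orthorhombic one and has no error term. It builds on the summation by layers in \cite{Mon,BP}. The first main lemma uses it to confine any lattice which is at least as good as $\BCC$ to an explicit region. The second main lemma shows that $\BCC$ is the only such lattice in this region. All decimal constants come from elementary functions or from a few terms of rapidly convergent series, and are rounded in the safe direction.

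\subsection{Preliminaries and Notation}
We absorb the factor $\pi$ into the argument of Jacobi's theta nulls,
\[
\vt_2(d)=\sum_{k\in\Z}e^{-d(k+\frac12)^2},\qquad \vt_3(d)=\sum_{k\in\Z}e^{-dk^2},\qquad \vt_4(d)=\sum_{k\in\Z}(-1)^ke^{-dk^2}.
\]
Then $\vt_3(\pi^2/d)=\sqrt{d/\pi}\,\vt_3(d)$ and $\vt_4(\pi^2/d)=\sqrt{d/\pi}\,\vt_2(d)$. Jacobi's triple product gives
\begin{equation}\label{eq_1d}
\vt_2(d)\leq\sum_{k\in\Z}e^{-d(k+x)^2}\leq\vt_3(d),
\qquad
\vt_4(d)=\prod_{n\geq1}(1-e^{-2nd})(1-e^{-(2n-1)d})^2 .
\end{equation}

Next, we absorb $\alpha$ into the lattice by dilating with $\sqrt{\pi\alpha}$. Until the end of Section \ref{sec_proof}, $\L\subset\R^3$ is a lattice with $\vol(\L)^2=16t^3$, where $t=16^{-1/3}\pi\alpha$. We put
\[
L=\pi\L^*,\qquad R=\frac{\pi^2}{2t},\qquad Q=e^{-R},
\]
\[
\Theta(z)=\sum_{\lambda\in\L}e^{-|\lambda-z|^2},\qquad U(z)=\frac{\vol(\L)}{\pi^{3/2}}\,\Theta(z)=\sum_{k\in L}e^{-|k|^2}\cos(2k\cdot z).
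\]
The value to beat will be
\begin{equation}\label{eq_T}
T=\vt_4(R)^2\vt_4(2R)=\frac{4t^{3/2}}{\pi^{3/2}}\cdot\tfrac12\vt_2(t)\vt_2(2t)^2=\frac{4t^{3/2}}{\pi^{3/2}}\cdot4e^{-5t/4}S(e^{-2t}),
\end{equation}
where
\[
S(x)=\sum_{i,j,l\geq0}x^{\frac{i(i+1)}2+j(j+1)+l(l+1)}=\sum_{k\geq0}c_kx^k=1+x+2x^2+3x^3+x^4+3x^5+\cdots.
\]
We call $\L$ a \emph{competitor} if $\min U\geq T$. The ranges $t\geq\frac32$ and $t\leq\frac32$ are treated separately. We always have $T>2.873\,t^{3/2}e^{-5t/4}$, and for $t\leq\frac32$ we have
\begin{equation}\label{eq_range}
R\geq\tfrac{\pi^2}3>3.2898,\qquad Q<0.03726,\qquad T\geq1-4Q+2Q^2>0.8537 .
\end{equation}

Finally, we write
\begin{equation}\label{eq_frame}
\L=\{n_1e_1+n_2e_2+n_3e_3\mid n\in\Z^3,\ n_1\equiv n_2\equiv n_3\bmod2\},
\end{equation}
with $e_1,e_2,e_3$ chosen such that the six \emph{Selling parameters}
\begin{equation}\label{eq_selling}
p_{0i}=|e_j+e_k|^2-|e_i|^2,\qquad p_{jk}=|e_j-e_k|^2-|e_i|^2,\qquad\{i,j,k\}=\{1,2,3\},
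\end{equation}
are non-negative. This is always possible, see Section \ref{sec_param}. The Gram matrix $G$ of $e_1,e_2,e_3$ has determinant $t^3$. If $G=tI$, or equivalently if all Selling parameters are equal, then $\L$ is body-centered cubic.

\section{Auxiliary Technical Results}

\subsection{Results in dimension 2}
We use three known results.

\begin{proposition}[Faulhuber, Steinerberger \cite{FS}]\label{pro_FS}
If the product $dd'$ is fixed, then $\vt_3(d)\vt_3(d')$ increases and $\vt_2(d)\vt_2(d')$ decreases with $|d-d'|$.
\end{proposition}

\begin{proposition}[Montgomery \cite{Mon}]\label{pro_Mon}
Let $\Pi$ be a planar lattice of fixed area $\sigma$, similar to $\Z+(x+iy)\Z$ with $0\leq x\leq\frac12$, $y>0$ and $x^2+y^2\geq1$. Then $\sum_{k\in\Pi}e^{-|k|^2}$ is non-increasing in $x$ and non-decreasing in $y$. In particular, it is at most $\vt_3(\sigma)^2$ if $y\leq1$.
\end{proposition}

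\begin{proposition}[B\'etermin, Faulhuber, Steinerberger \cite{BFS}, Baernstein \cite{Bae}]\label{pro_BFS}
For a planar lattice $\Pi$ of area $a$, the minimum of $\frac a\pi\sum_{\lambda\in\Pi}e^{-|\lambda-z|^2}$ is at most the value $U_{\rm hex}(a)$ of this expression at a deep hole of the hexagonal lattice of area $a$.
\end{proposition}

The function $U_{\rm hex}$ is non-increasing, because the minimum of a heat kernel does not decrease with time. With $\mu=2a/\sqrt{27}$ and $q=e^{-2\pi^2/(\sqrt3a)}$, it has the expansions
\begin{equation}\label{eq_hex}
U_{\rm hex}(a)=\tfrac{3a}\pi e^{-\mu}\left(1+e^{-3\mu}+2e^{-6\mu}+\cdots\right)=1-3q+6q^3-3q^4-\cdots .
\end{equation}

\subsection{The minimum for the body-centered cubic lattice}

\begin{lemma}\label{lem_BCC}
If $G=tI$, then $\min U=T$, and the minimum is attained at the deep hole $\frac12e_1+e_3$.
\end{lemma}
\begin{proof}
By Poisson summation and the triple product, $\sum_ne^{-t(x+2n)^2}=F(\cos\pi x)$, where $F(c)$ is a positive multiple of $\prod_{k\geq1}(1+2q^{2k-1}c+q^{4k-2})$ with $q=e^{-\pi^2/(4t)}$. So $F$ is positive, increasing and strictly log-concave on $[-1,1]$. For $z=\sum z_ie_i$ and $x_i=\cos\pi z_i$ we have
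\[
\Theta(z)=F(x_1)F(x_2)F(x_3)+F(-x_1)F(-x_2)F(-x_3).
\]
If two of the $x_i$ lie in $(-1,1)$, then moving them apart at a fixed sum decreases both products. At a minimum we may therefore assume $x_2,x_3\in\{\pm1\}$. Put $F_\pm=F(\pm1)$. Opposite signs give the smaller value, since
\[
F_+^2F(c)+F_-^2F(-c)-F_+F_-\big(F(c)+F(-c)\big)=(F_+-F_-)\big(F_+F(c)-F_-F(-c)\big)\geq0 .
\]
For opposite signs, $\Theta(z)=F_+F_-\sum_ne^{-t(z_1+n)^2}$, which is minimal for $z_1=\frac12$. Finally, $F_+F_-=\vt_3(4t)\vt_2(4t)=\frac12\vt_2(2t)^2$, and the claim follows from \eqref{eq_T}.
\end{proof}

\subsection{Results for the proof of the first main lemma}

\begin{lemma}\label{lem_section}
Let $\L$ be a competitor and let $V$ be a subspace spanned by vectors of $L$. Then $\sum_{k\in L\cap V}e^{-|k|^2}\cos(2k\cdot z)\geq T$ for all $z$. In particular, every primitive $k\in L$ satisfies $\vt_4(|k|^2)\geq T$. If $t\leq\frac32$, it also satisfies $e^{-|k|^2}\leq2Q$, and so $|k|^2\geq R-0.7$.
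\end{lemma}
\begin{proof}
Averaging $U$ over the translate by $z$ of the subtorus $V^\perp/(V^\perp\cap\L)$ removes the terms with $k\notin V$. The last claim follows from $\vt_4(R-\log2)\leq1-4Q+32Q^4<T$.
\end{proof}

For $d>0$ and $0\leq\zeta\leq\frac12$, consider the even, 1-periodic function
\[
\psi(x)=\psi_{d,\zeta}(x)=\sum_{j\in\Z}e^{-d(j+x)^2}\cos\big(2\pi\zeta(j+x)\big).
\]

\begin{lemma}\label{lem_psi}
We have $0\leq\psi(\frac12)\leq\psi(x)\leq\psi(0)$ for all $x\in\R$.
\end{lemma}
\begin{proof}
Let $C=\pi^2/d$, $q=e^{-C}$ and
\[
g(w)=\sum_{l\in\Z}q^{l^2}e^{2\pi ilw}=\prod_{k\geq1}(1-q^{2k})(1+q^{2k-1}e^{2\pi iw})(1+q^{2k-1}e^{-2\pi iw}).
\]
By Poisson summation,
\[
\psi(x)=\sqrt{C/\pi}\,\sum_{l\in\Z}e^{-C(l+\zeta)^2}\cos(2\pi lx)=\sqrt{C/\pi}\,e^{-C\zeta^2}\,\Re\, g(x+iC\zeta/\pi).
\]
The product shows that $\psi(\frac12)\geq0$. It also shows that $\psi$ decreases on $[0,\frac12]$ if $\zeta=0$. The same is true if $\zeta=\frac12$, because
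\[
\Re\, g\big(x+\tfrac{iC}{2\pi}\big)=(1+\cos2\pi x)\prod_{k\geq1}(1-q^{2k})\,|1+q^{2k}e^{2\pi ix}|^2 .
\]
So the harmonic function $\Re\, g'$ is non-positive on the horizontal sides of the rectangle $[0,\frac12]\times[0,\frac C{2\pi}]$. It vanishes on the vertical sides. By the maximum principle, $\psi$ is non-increasing on $[0,\frac12]$ for all $\zeta\in[0,\frac12]$.
\end{proof}

\begin{lemma}[Comparison]\label{lem_compare}
Let $w_1,w_2,w_3$ be any basis of $\L$, and let $4A,B,C$ be the squared lengths of its Gram--Schmidt vectors $w_1^*,w_2^*,w_3^*$. Put $(d_1,d_2,d_3)=(\pi^2/C,\pi^2/B,\pi^2/A)$. For $0\leq\zeta\leq\frac12$, $\psi=\psi_{d_1,\zeta}$ and $z=\frac12w_1+\zeta w_3^*$, we have
\begin{equation}\label{eq_compare_dual}
U(z)\leq\psi(0)\,\vt_3(d_2)\vt_3(d_3)-\psi(\tfrac12)\,\vt_2(d_2)\vt_2(d_3),
\end{equation}
or equivalently
\begin{equation}\label{eq_compare}
\Theta(z)\leq\sum_{i+j+l\ \mathrm{odd}}e^{-Ai^2-Bj^2-C(l+\zeta)^2}.
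\end{equation}
For $\zeta=0$, the factor $\psi(0)\vt_3(d_2)$ in \eqref{eq_compare_dual} may be replaced by $\sum_{k\in\Pi}e^{-|k|^2}$, where $\Pi=L\cap w_1^\perp$.
\end{lemma}
\begin{proof}
For $k\in L$ write $(k\cdot w_1^*,k\cdot w_2^*,k\cdot w_3^*)=\pi(n,y,x)$. Then $n$ runs through $\Z$. For fixed $n$, $y$ runs through a translate of $\Z$. For fixed $n$ and $y$, $x$ runs through a translate $x_{n,y}+\Z$. Hence
\[
U(z)=\sum_{n}(-1)^ne^{-d_3n^2/4}\sum_ye^{-d_2y^2}\psi(x_{n,y}).
\]
By Lemma \ref{lem_psi} and \eqref{eq_1d}, the inner sum lies between $\psi(\frac12)\vt_2(d_2)$ and $\psi(0)\vt_3(d_2)$. Using the upper bound for even $n$ and the lower bound for odd $n$ gives \eqref{eq_compare_dual}. Poisson summation in each factor turns this into \eqref{eq_compare}. For $\zeta=0$, the inner sum is a sum of Gaussians over a translate of $\Pi$, and such a sum is largest for $\Pi$ itself.
\end{proof}

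The next lemma provides the bases to which we apply the comparison.

\begin{lemma}\label{lem_reduced}
Let $\L$ be a competitor and let $\{i,j,k\}=\{1,2,3\}$. Then $\L$ has a basis with $w_1=2e_i$, so that $A=|e_i|^2$ and $ABC=4t^3$, for which $w_2^*$ is a shortest non-zero vector in the projection of $\L$ along $w_1$, and
\begin{equation}\label{eq_KZ}
B\geq\tfrac34A,\qquad C\geq\tfrac34B,\qquad A\leq2t,\qquad C\geq2^{1/3}t.
\end{equation}
Moreover, $p_{0i}\geq B-A$ and $p_{jk}\geq B-A$.
\end{lemma}
\begin{proof}
The lattice $\L'=\L\cup(\L+e_i)$ has squared volume $4t^3$, so its minimal squared length $m$ is at most $2t$ (Section \ref{sec_param}). We claim that $m=|e_i|^2$. Suppose not. As $e_i$ is shortest in $\L+e_i$, the minimum is attained by a vector of $\L$. The projection of $\L$ along this vector has area $a=4t^{3/2}m^{-1/2}\geq\sqrt8\,t$. Lemma \ref{lem_section} and Proposition \ref{pro_BFS} give
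\[
T\leq U_{\rm hex}(a)\leq U_{\rm hex}(\sqrt8\,t).
\]

\textit{First case} ($t\leq\frac32$): For the area $\sqrt8\,t$ we have $q=e^{-\sqrt{2/3}R}\in[1.8Q,0.07]$ in \eqref{eq_hex}. Hence $U_{\rm hex}(\sqrt8\,t)\leq1-2.9q<1-5Q<T$.

\textit{Second case} ($\frac32\leq t\leq\frac72$): By \eqref{eq_hex}, $U_{\rm hex}(\sqrt8\,t)\leq2.728\,te^{-1.0886t}$. This is less than $T$ if $e^{0.1614t}<1.053\sqrt t$. That inequality holds at both endpoints, and hence in between by convexity.

\textit{Third case} ($t\geq\frac72$): If $m\leq\frac32t$, then $a\geq\sqrt{32/3}\,t$ and $U_{\rm hex}(a)\leq3.2\,te^{-5t/4}<T$. So let $m>\frac32t$. The coset $\L+e_i$ consists of four classes modulo $2\L'$. Two vectors $x\neq\pm x'$ of the same class satisfy $|x|^2+|x'|^2=\frac12(|x+x'|^2+|x-x'|^2)\geq4m$. Thus at most 8 vectors of the coset have squared length below $2m$. By comparing volumes, $\L'$ has at most $(2\sqrt{n+1}+1)^3$ vectors of squared length at most $(n+1)m$. Therefore
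\[
\Theta(e_i)\leq8e^{-m}+\sum_{n\geq2}(2\sqrt{n+1}+1)^3e^{-nm}<8.5\,e^{-3t/2}<4e^{-5t/4},
\]
which means $U(e_i)<T$.

Each case is contradictory, so $e_i$ is a shortest vector of $\L'$. Extend it to a Korkine--Zolotareff basis $e_i,w_2,w_3$ of $\L'$. After adding $e_i$ where necessary, $w_2$ and $w_3$ lie in $\L$, and $2e_i,w_2,w_3$ is a basis of $\L$. Now \eqref{eq_KZ} follows from Section \ref{sec_param}. The vectors $e_i+e_j\pm e_k\in\L$ have the same projections as $e_j\pm e_k$, so $B\leq|e_j\pm e_k|^2$. By \eqref{eq_selling}, this is the last claim.
\end{proof}

\subsection{Results for the proof of the second main lemma}
For $t\geq\frac32$ we will evaluate $\Theta$ at the circumcenters of the Delaunay tetrahedra. These also underlie Barnes's treatment of the covering problem \cite{Bar}. Let $v_0,\dots,v_3$ be the superbase from Section \ref{sec_param}. Each of its 24 orderings gives a tetrahedron. For the natural ordering, the vertices are $0$, $v_0$, $v_0+v_1$ and $v_0+v_1+v_2$. Let $\varrho^2$ be the mean of the 24 squared circumradii.

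We write $\langle\,\cdot\,\rangle$ for the mean over the six Selling parameters $p$, and put
\[
\bar p=\langle p\rangle=\tfrac13\tr G\geq t,\qquad\eps=p/\bar p-1,\qquad X=e^{-2p}.
\]

\begin{lemma}\label{lem_radius}
We have
\[
\varrho^2\geq\tfrac54\bar p\qquad\text{and}\qquad\varrho^2-\tfrac54t\geq\bar p\,\big\langle\tfrac3{10}\eps^2-\tfrac18\eps^3\big\rangle .
\]
\end{lemma}
\begin{proof}
Shifting an ordering cyclically or reversing it gives a congruent tetrahedron, so there are three types. The ordering $(0,3,1,2)$ gives a translate of the tetrahedron with vertices $\frac12e_1\pm e_2$ and $-\frac12e_1\pm e_3$. The other two types arise by cyclic permutation of the $e_i$.

Write $G=\bar p(I+H)$, $h_i=H_{ii}$ and $b_i=H_{jk}$, so that $h_1+h_2+h_3=0$. The circumcenter $c$ of the above tetrahedron satisfies $(c\cdot e_1,c\cdot e_2,c\cdot e_3)=\frac{\bar p}2g^T$, where $g=(h_2-h_3,b_3,-b_2)^T$. Its squared circumradius is $\frac14G_{11}+\frac12(G_{22}+G_{33})+|c|^2$, and
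\[
|c|^2=\tfrac{\bar p}4\,g^T(I+H)^{-1}g\geq\tfrac{\bar p}4\,g^T(I-H)g .
\]
Averaging over the three types gives the first claim, as well as
\[
\varrho^2-\tfrac54\bar p\geq\tfrac{\bar p}{12}\Big(3|h|^2+2|b|^2+9h_1h_2h_3+7\sum h_ib_i^2+6b_1b_2b_3\Big).
\]
Since $t=\bar p\det(I+H)^{1/3}\leq\frac{\bar p}3(2+\det(I+H))$, we also have
\[
\tfrac54(\bar p-t)\geq\tfrac{5\bar p}{12}\Big(\tfrac12|h|^2+|b|^2-h_1h_2h_3+\sum h_ib_i^2-2b_1b_2b_3\Big).
\]
The six values of $\eps$ are $-2h_i\pm2b_i$. Hence $\sum\eps^2=8(|h|^2+|b|^2)$ and $\sum\eps^3=-48(h_1h_2h_3+\sum h_ib_i^2)$. Adding the two estimates yields
\[
\varrho^2-\tfrac54t\geq\tfrac{\bar p}{12}\Big(\tfrac{11}2|h|^2-8h_1h_2h_3+7|b|^2-4b_1b_2b_3-\tfrac14\sum\eps^3\Big).
\]
As $\eps\geq-1$, we have $|b_i|\leq\frac12-h_i$. So some $|b_i|$ is at most $\frac12$, and $4b_1b_2b_3\leq|b|^2$. If $h_1h_2h_3>0$, then one factor lies in $(0,\frac12]$, and the other two are negative with product at most $|h|^2/6$. Thus $8h_1h_2h_3\leq\frac23|h|^2$. The bracket is therefore at least $\frac35\sum\eps^2-\frac14\sum\eps^3$.
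\end{proof}

\begin{lemma}\label{lem_series}
Let $S_3(x)=\sum_{k\geq3}c_kx^k$. Then
\[
\min\Theta\leq4e^{-\varrho^2}\,\overline S,\qquad\text{where}\quad\overline S=1+\langle X\rangle+2\langle X\rangle^2+\langle S_3(X)\rangle .
\]
\end{lemma}
\begin{proof}
Let $z$ and $\varrho_0$ be the circumcenter and the circumradius for the natural ordering. Then
\[
\Big|\sum n_iv_i-z\Big|^2-\varrho_0^2=\sum_{i<j}p_{ij}(n_i-n_j)(n_i-n_j-1).
\]
Indeed, by \eqref{eq_selling_form} the two sides differ by an affine function, and both vanish at the four vertices. So $e^{\varrho_0^2}\Theta(z)$ is a sum of monomials in the $X_{ij}$, one for each lattice point, whose exponents do not depend on the lattice. By Lemma \ref{lem_BCC} and \eqref{eq_T}, there are $4c_k$ monomials of degree $k$. Those of degree at most 2 add up to
\[
4+(X_{01}+X_{12}+X_{23}+X_{03})(1+X_{02}+X_{13}).
\]
Now average over the 24 orderings. Degree 1 contributes $4\langle X\rangle$. With $Z_i=X_{0i}+X_{jk}$, degree 2 contributes $\frac23\sum_{i<j}Z_iZ_j\leq8\langle X\rangle^2$. A monomial $\prod X_{ij}^{m_{ij}}$ of degree $k$ is at most $\sum\frac{m_{ij}}kX_{ij}^k$, so its average is at most $\langle X^k\rangle$. Finally, $\min\Theta$ is at most the geometric mean of the 24 values $\Theta(z)$. This in turn is at most $e^{-\varrho^2}$ times the arithmetic mean of the 24 series.
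\end{proof}

\section{The first main lemma}
In this section $\L$ is a competitor, and $A,B,C$ belong to a basis as in Lemma \ref{lem_reduced}.

\begin{lemma}\label{lem_Main1_large}
If $t\geq\frac32$, then $B>A+1$.
\end{lemma}
\begin{proof}
We have $C\leq5t$. Otherwise Lemma \ref{lem_section} would give
\[
T\leq\vt_4(\pi^2/C)\leq\sqrt{5t/\pi}\,\vt_2(5t)<2.53\sqrt t\,e^{-5t/4}<T .
\]
Put $r=\sqrt{C/t}\in[1.12,\sqrt5]$ and $r_0=\sqrt5/2$. We choose $\zeta=1-r_0/r\in[0,\frac12]$, so that $C(1-\zeta)^2=\frac54t$.

Suppose that $B\leq A+1$. By \eqref{eq_KZ}, $A-B\leq A/4\leq t/2$, so $|A-B|\leq\max(1,t/2)$. Let $a>0$ solve $a(a+\max(1,t/2))=AB=4t^2/r^2$. By Proposition \ref{pro_FS} and Lemma \ref{lem_psi}, the bound in Lemma \ref{lem_compare} does not decrease if we replace $A,B$ by $a,\,a+\max(1,t/2)$. Write the resulting right-hand side of \eqref{eq_compare} as $4e^{-5t/4}\Phi(r,t)$. As $\L$ is a competitor,
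\begin{equation}\label{eq_Phi}
\Phi(r,t)\geq S(e^{-2t})>1+e^{-2t}.
\end{equation}
Let $g=a+C\zeta^2-\frac54t=a-tr(\sqrt5-r)$.

\textit{First case} ($\frac32\leq t\leq2$): Here $a=\sqrt{4t^2/r^2+1/4}-\frac12>0.93$, and
\begin{equation}\label{eq_rate}
\partial_tg\geq\frac2r-\frac r{36}-r(\sqrt5-r)>0.18 .
\end{equation}
For the last step, bound $2/r$ from below by its tangent at $1.55$. For $t=\frac32$, the function $g$ is convex in $r$. Its minimum is attained in $[1.5,1.6]$ and exceeds $-0.097$.

We split \eqref{eq_compare} by the parity of $l$. The sum of $e^{-C(l+\zeta)^2}$ over even $l$ is at most $1.0012\,e^{-C\zeta^2}$. The sum over odd $l$ is at most $1.0001\,e^{-5t/4}(1+N)$, where $N=e^{-4tr(r-r_0)}$. Furthermore,
\begin{align*}
\sum_{i+j\ \mathrm{odd}}e^{-ai^2-(a+1)j^2}&\leq2e^{-a}\big(1+e^{-1}+0.8e^{-4a}\big),\\
\sum_{i+j\ \mathrm{even}}e^{-ai^2-(a+1)j^2}&\leq1+4e^{-2a-1}+2.1e^{-4a}.
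\end{align*}
Using $g>-0.097$ to collect the terms with $e^{-4a}$, we obtain
\[
\Phi\leq M+\tfrac14E(1+N),\qquad M=0.685\,e^{-g},\qquad E=1.001+4e^{-2a-1}+4e^{-4a}.
\]
For $t=\frac32$ we have the following upper bounds.
{\small\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccccc}
r&1.12&1.14&1.18&1.24&1.31&1.38&1.44&1.5&1.6&1.75&\sqrt5\\\hline
M&0.483&0.506&0.549&0.609&0.669&0.714&0.740&0.753&0.747&0.679&0.270\\
E&1.019&1.021&1.025&1.032&1.041&1.052&1.062&1.074&1.097&1.137&1.326\\
N&0.987&0.861&0.645&0.404&0.222&0.115&0.062&0.033&0.010&0.002&0.001
\end{array}
\]}%
Between two consecutive nodes, $E$ is bounded by its right entry and $N$ by its left entry. The function $M$ is bounded by the larger of its two entries, except on $[1.5,1.6]$, where $M\leq0.755$. On each of the ten intervals this gives $M+\frac14E(1+N)<1.04$, and the bound used for $M$ exceeds $\frac12$.

The functions $E$ and $N$ decrease with $t$. So \eqref{eq_rate} gives, for $0\leq\delta\leq\frac12$,
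\[
\Phi(r,\tfrac32+\delta)\leq1.04-\tfrac12(1-e^{-0.18\delta})\leq1.04-0.085\,\delta<1+e^{-3}(1-2\delta)\leq1+e^{-3-2\delta}.
\]
This contradicts \eqref{eq_Phi}. It also shows that $\Phi(r,2)<1$.

\textit{Second case} ($t\geq2$): Now $g/t=\sqrt{4/r^2+1/16}-\frac14-r(\sqrt5-r)$ is a convex function of $r$ alone. At $r=1.535$ its value exceeds $0.0005$ and its derivative lies in $(0,0.0004)$. Hence $g>0$ for all $r\geq1.12$. So every exponent in the series for $\Phi(r,t)$ is $t$ times a non-positive function of $r$. Therefore $\Phi(r,t)\leq\Phi(r,2)<1$, which again contradicts \eqref{eq_Phi}.
\end{proof}

\begin{lemma}\label{lem_Main1_small}
If $t\leq\frac32$, then $A\leq1.025\,t$.
\end{lemma}
\begin{proof}
Put $D=2R/1.025$ and suppose that $A>1.025\,t$, which means $d_3<D$. By \eqref{eq_KZ} and Lemma \ref{lem_section},
\[
d_1d_2d_3=2R^3,\qquad R-0.7\leq d_1\leq\tfrac43d_2,\qquad d_2\leq\tfrac43d_3,\qquad d_3\geq R .
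\]
In particular $d_2^2\leq\frac83R^3/d_1$, so $d_2<1.85R<D$.

For $0\leq\xi\leq0.7$ let $D_\xi=1.025R^2/(R-\xi)$, so that the triple $(R-\xi,D_\xi,D)$ also has product $2R^3$. From $R^2/(R-\xi)=R+\xi+\xi^2/(R-\xi)$ and \eqref{eq_range} we get
\[
e^{-D_\xi}\leq J_\xi Q,\qquad e^{-(R-\xi+D_\xi+D)/4}\geq K_\xi Q,
\]
where
\[
J_\xi=e^{-0.082-1.025\xi},\qquad K_\xi=1+\frac14\Big(0.078-0.025\xi-\frac{1.025\xi^2}{3.28-\xi}\Big).
\]
We will use $\vt_2(d)\geq2e^{-d/4}$. We also have $\vt_3(d)\leq1+2.001e^{-d}$ if $e^{-d}\leq2Q$, and $2.001e^{-D}-2Q^2\leq0.014Q$. Hence, if $e^{-d}\leq JQ$ and $e^{-d'}\leq J'Q$ with $J,J'\leq2$, then
\begin{equation}\label{eq_positive}
\vt_3(d)\vt_3(d')\vt_3(D)-T\leq\big(4.014+2.008(J+J')+0.15JJ'\big)Q .
\end{equation}

Moving two entries of a triple apart at a fixed product increases their sum. By Proposition \ref{pro_FS}, it also increases the product of their $\vt_3$-values. By such moves, a triple with product $2R^3$ and entries in $[R-\xi,D]$ can be turned into $(R-\xi,D_\xi,D)$, up to order.

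\textit{First case} ($d_1=R-\xi$ with $0.1\leq\xi\leq0.7$): Take $\zeta=\frac14$. Then $\psi(0)=\vt_4(4d_1)<1$ and
\[
\psi(\tfrac12)=\sqrt2\,e^{-d_1/4}\big(1-e^{-2d_1}-e^{-6d_1}+\cdots\big)\geq1.4\,e^{-d_1/4}.
\]
After moving $(d_2,d_3)$ to $(D_\xi,D)$, inequality \eqref{eq_compare_dual} gives $T\leq\vt_3(D_\xi)\vt_3(D)-5.6K_\xi Q$. By \eqref{eq_positive} with $d'=\infty$ and $J'=0$, this implies
\[
5.6K_\xi\leq4.014+2.008J_\xi .
\]
For $\xi=0.1$, the left side exceeds $5.70$ and the right side is below $5.69$. For $\xi=0.7$, the corresponding numbers are $5.41$ and $4.92$. The left side is concave and the right side is convex, so the inequality fails on the whole interval.

\textit{Second case} ($R-0.1\leq d_1\leq d_2$): Take $\zeta=0$. All $d_i$ lie in $[R-0.1,D]$. So \eqref{eq_compare_dual} and \eqref{eq_positive}, with $J=e^{0.1}$ and $J'=J_{0.1}$, give $8K_{0.1}<8.05$. However, $8K_{0.1}>8.14$.

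\textit{Third case} ($d_2<d_1$): The lattice $\Pi=L\cap w_1^\perp$ is similar to the projection of $\L$ along $w_1$. In Proposition \ref{pro_Mon} it therefore has $y=\sqrt{C/B}=\sqrt{d_2/d_1}<1$. Its area is $\sigma=\sqrt{d_1d_2}=R\sqrt{A/t}$. The last part of Lemma \ref{lem_compare} gives
\[
8e^{-(d_1+d_2+d_3)/4}\leq\vt_3(\sigma)^2\vt_3(d_3)-T .
\]
The entries of $(\sigma,\sigma,d_3)$ lie in $[R,D]$. By \eqref{eq_positive} with $J=1$ and $J'=J_0$, the right side is less than $8.011Q$. On the other hand, $1<d_1/d_2\leq\frac43$ implies
\[
d_1+d_2+d_3\leq\Big(\tfrac7{\sqrt{12}}\sqrt{A/t}+2t/A\Big)R\leq3.9971R .
\]
Here it suffices to check $A/t=1.025$ and $A/t=2$, by convexity in $\log A$. So the left side exceeds $8.019Q$, a contradiction.
\end{proof}

We apply the two lemmas with $i=1,2,3$ and use the last statement of Lemma \ref{lem_reduced}.

\begin{corollary}[First Main Lemma]\label{cor_Main1}
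Let $\L$ be a competitor. If $t\geq\frac32$, then all Selling parameters exceed $1$. If $t\leq\frac32$, then $|e_i|^2\leq1.025\,t$ for $i=1,2,3$.
\end{corollary}

\section{The second main lemma}

\begin{lemma}[Second Main Lemma]\label{lem_Main2}
If $\L$ is a competitor, then $G=tI$.
\end{lemma}

\begin{proof}[Proof for $t\geq\frac32$]
By Corollary \ref{cor_Main1}, all $X$ are at most $e^{-2}$. Put $x=e^{-2\bar p}\leq e^{-2t}\leq e^{-3}$. Lemma \ref{lem_series} and \eqref{eq_T} give
\begin{equation}\label{eq_start}
\varrho^2-\tfrac54t\leq\log\big(\overline S/S(e^{-2t})\big)\leq\log\big(\overline S/S(x)\big).
\end{equation}

We first bound the Selling parameters from above. We have $\log\overline S\leq\log S(e^{-2})<0.1655$. Together with $\varrho^2\geq\frac54\bar p$, this gives $\bar p-t<0.1324$, and so $(t/\bar p)^3>0.775$. The vectors $e_1,e_2+e_3,e_2-e_3$ have Gram determinant $4t^3$. Their squared lengths are $a,\,a+p_{01},\,a+p_{23}$, where $a=|e_1|^2$ and $4a+p_{01}+p_{23}=6\bar p$. With $P=p_{01}/\bar p$, we have $3a(a+p_{23})\leq\frac14(6-P)^2\bar p^2$ and $a+p_{01}\leq\frac34(2+P)\bar p$. By Hadamard's inequality,
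\[
(t/\bar p)^3\leq(6-P)^2(2+P)/64 .
\]
The right side is at most $0.768$ for $2.8\leq P\leq6$. The same argument applies to the other five parameters, so all of them lie in $[1,2.8\bar p]$.

Next we estimate the right side of \eqref{eq_start}. By convexity, $y=\langle X\rangle-x\geq0$ and $\langle S_3(X)\rangle\geq S_3(x)$. Using $x\leq e^{-3}$ and $\langle X\rangle\leq e^{-2}$, we find
\[
\frac{1+\langle X\rangle+2\langle X\rangle^2}{1+x+2x^2}\leq1+y\big(1+x+2\langle X\rangle\big)\leq1+1.26y+\tfrac12(1.26y)^2\leq e^{1.26y}.
\]
Hence $\overline S/S(x)\leq e^{1.26y}\big(1+\langle S_3(X)\rangle-S_3(x)\big)$. With $f(p)=1.26e^{-2p}+S_3(e^{-2p})$, Taylor's formula gives
\begin{equation}\label{eq_loss}
\log\big(\overline S/S(x)\big)\leq\langle f(p)\rangle-f(\bar p)=\bar p\,\langle\eps^2W(p)\rangle,
\end{equation}
where
\[
W(p)=\bar p\int_0^1u\,f''\big(p+u(\bar p-p)\big)\,du .
\]
We claim that
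\begin{equation}\label{eq_W}
W(p)<\tfrac3{10}-\tfrac18\eps\qquad\text{for }1\leq p\leq2.8\bar p .
\end{equation}
As $W$ is convex, it suffices to check the endpoints. For $k\geq6$ we have $c_k\leq(\sqrt k+1)^2\leq2k$. This gives
\[
f''(p)\leq5.04e^{-2p}+128e^{-6p},\qquad p\geq1 .
\]
At $p=2.8\bar p$, the right side of \eqref{eq_W} is $0.075$. As $f$ decreases, $W(p)\leq|f'(\bar p)|/1.8<0.072$ there.

At $p=1$, the right side of \eqref{eq_W} exceeds $0.34$. Put $\delta=\bar p-1\geq\frac12$ and $j(v)=\int_0^1ue^{-vu}du$. Then
\[
W(1)\leq(1+\delta)\big(5.04e^{-2}j(2\delta)+128e^{-6}j(6\delta)\big).
\]
The derivative of $(v+2)j(v)$ is $e^{-v}-\int_0^1(u+2u^2)e^{-vu}du<0$. So $(v+2)j(v)$ and $(v+6)j(v)$ decrease, and the bound is largest for $\delta=\frac12$. There it is less than $0.313$. This proves \eqref{eq_W}.

Lemma \ref{lem_radius}, \eqref{eq_start} and \eqref{eq_loss} give $\big\langle\eps^2\big(\frac3{10}-\frac18\eps-W(p)\big)\big\rangle\leq0$. By \eqref{eq_W}, all $\eps$ vanish, and so $G=tI$.
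\end{proof}

\begin{proof}[Proof for $t\leq\frac32$]
We work on the dual side. Put $s=R/2\geq\pi^2/6$ and, as before, $D=4s/1.025$. Define $f_1,f_2,f_3$ by $f_i\cdot e_j=\frac\pi2\delta_{ij}$. Then $L$ consists of the vectors $\sum k_if_i$ with $k\in\Z^3$ and $k_1+k_2+k_3$ even. The Gram matrix of the $f_i$ is $Y=stG^{-1}$, and $\det Y=s^3$. For $\{i,j,k\}=\{1,2,3\}$ put
\[
y_i=Y_{ii},\quad\beta_i=Y_{jk},\quad a_i=|e_i|^2/t,\quad\mu_i=y_j+y_k-2s,\quad\ell_i=\log\cosh2\beta_i ,
\]
and let
\[
\tau=\tr Y-3s\geq0,\qquad w=\max y_i-\min y_i .
\]
Then $y_i-s=\tau-\mu_i$ and $\sum\mu_i=2\tau$. We need to show that $\tau=0$.

By Cramer's rule and Hadamard's inequality, $y_jy_k-\beta_i^2=s^2a_i$ and $s/a_i\leq y_i\leq sa_ja_k$. Corollary \ref{cor_Main1} says that $a_i\leq1.025$. Hence
\begin{equation}\label{eq_apriori}
4y_i\geq D,\qquad w\leq0.0751s,\qquad\mu_i\leq0.102s,\qquad\tau\leq0.152s .
\end{equation}

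\textit{Step 1: the value at $\frac12e_1+e_3$.} At this point, the terms of $U$ with odd $k_1$ vanish. Let $u=f_2+f_3$ and $u'=f_2-f_3$, and let $\sigma$ be the orthogonal projection of $2f_1$ onto their span. Then
\[
U(\tfrac12e_1+e_3)=\sum_{n\in\Z}(-1)^ne^{-dn^2}\phi(n\sigma),\qquad\phi(x)=\sum_{i,j\in\Z}(-1)^{i+j}e^{-|iu+ju'+x|^2},
\]
where $d=4y_1-|\sigma|^2=4s/a_1\geq D$. We have $|\sigma|^2\leq4\tau$, because
\[
\tau-\tfrac14|\sigma|^2=y_2+y_3+s/a_1-3s\geq s\big(2\sqrt{a_1}+1/a_1-3\big)\geq0 .
\]
Lemma \ref{lem_section} gives $\phi(0)\geq T$ and $|u|^2,|u'|^2\geq2s-0.7>2.589$. Put $\gamma=u\cdot u'=y_2-y_3$. By \eqref{eq_apriori}, $|\gamma|\leq0.05|u||u'|$, and both $|u|^2-|\gamma|$ and $|u'|^2-|\gamma|$ exceed $2.46$.

By Poisson summation, $\phi$ is a cosine series with positive coefficients on the span of $u$ and $u'$. So $\phi(x)\leq\phi(0)$, and $\phi$ lies above its Taylor polynomial of order two:
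\[
\phi(x)\geq(1-|x|^2)\phi(0)+2\sum_{k=iu+ju'}(-1)^{i+j}(k\cdot x)^2e^{-|k|^2}.
\]
The four terms $k=\pm u,\pm u'$ contribute at least $-4\cdot0.195\cdot1.05\,|x|^2$. The other negative terms have $i^2+j^2\geq5$ and $|k|^2\geq2.46(i^2+j^2)$, and contribute at least $-0.001|x|^2$. As $\phi(0)>0.85$, we get $\phi(x)\geq(1-2|x|^2)\phi(0)$. Using this for odd $n$, and $\phi\leq\phi(0)$ for even $n$, we obtain
\begin{equation}\label{eq_layer}
T\leq U(\tfrac12e_1+e_3)\leq\phi(0)\big(\vt_4(d)+4.001e^{-D}|\sigma|^2\big).
\end{equation}
Next, $\phi(0)=\sum(-1)^{i+j}e^{-|u|^2i^2-|u'|^2j^2}\cosh(2\gamma ij)$, and $0\leq\cosh(2\gamma ij)-1\leq2\gamma^2i^2j^2e^{|\gamma|(i^2+j^2)}$. Since $|u|^2+|u'|^2-2|\gamma|=4\min(y_2,y_3)\geq D$, it follows that
\begin{equation}\label{eq_plane}
\phi(0)\leq\vt_4(|u|^2)\vt_4(|u'|^2)+8.05e^{-D}\gamma^2 .
\end{equation}
The last term is below $0.0003$, so the product in \eqref{eq_plane} exceeds $0.853$.

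\textit{Step 2: linearization.} Let $\chi=\log\vt_4$. By \eqref{eq_1d}, $\chi'(d)=2e^{-d}+4e^{-2d}+\cdots$ has positive coefficients. So $\chi$ is concave both in $d$ and in $e^{-d}$. The mean of $e^{-|u|^2}$ and $e^{-|u'|^2}$ is $e^{-(R+\mu_1-\ell_1)}$. Hence
\begin{align*}
\chi(|u|^2)+\chi(|u'|^2)&\leq2\chi(R)+2\chi'(R)(\mu_1-\ell_1),\\
\chi(d)&\leq\chi(2R)+\chi'(2R)\big(4\tau-4\mu_1-|\sigma|^2\big).
\end{align*}
We take logarithms in \eqref{eq_layer} and \eqref{eq_plane} and recall that $\log T=2\chi(R)+\chi(2R)$. This gives
\[
0\leq2\chi'(R)(\mu_1-\ell_1)+4\chi'(2R)(\tau-\mu_1)+\big(4.02e^{-D}-\chi'(2R)\big)|\sigma|^2+9.5e^{-D}\gamma^2 .
\]
The coefficient of $|\sigma|^2$ is positive, so we may replace $|\sigma|^2$ by $4\tau$. The same argument applies after permuting the indices. With $\nu=2\chi'(2R)/\chi'(R)$ and $\kappa=e^{-D}/(2\chi'(R))$, we arrive at
\begin{equation}\label{eq_key}
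\ell_i\leq(1-\nu)\mu_i+16.1\kappa\tau+9.5\kappa(y_j-y_k)^2,\qquad i=1,2,3 .
\end{equation}
We have $e^{-D}=Q^{80/41}$, $\chi'(R)\geq2Q(1+2Q)$ and $2Q^2\leq\chi'(2R)\leq2.01Q^2$. The resulting upper bounds for $\nu$, $\kappa$, $s\kappa$ and $48.3\kappa-2\nu$ are largest at $s=\pi^2/6$. With \eqref{eq_apriori}, they give
\begin{equation}\label{eq_constants}
\nu\leq0.07,\qquad16.1\kappa\leq0.164,\qquad9.5\kappa w\leq0.012,\qquad48.3\kappa-2\nu\leq0.36 .
\end{equation}

\textit{Step 3: the volume constraint.} As $\ell_i\geq0$, \eqref{eq_key} and \eqref{eq_constants} show that $\mu_i\geq-(0.164\tau+0.012w)/0.93$. Together with
\[
w=\max\mu_i-\min\mu_i\leq2\tau-3\min\mu_i,
\]
this gives $w\leq2.64\tau$. Summing \eqref{eq_key} and using $\sum_{j<k}(y_j-y_k)^2\leq2w^2$, we get
\[
\ell_1+\ell_2+\ell_3\leq2.36\tau+0.024w\leq2.43\tau .
\]
Also, $\ell_i\leq0.13s$ by \eqref{eq_apriori}, \eqref{eq_key} and \eqref{eq_constants}. The inequality $\log\cosh x\geq\sqrt{1+x^2}-1$ now yields $\beta_i^2\leq\frac12\ell_i+\frac14\ell_i^2\leq0.337s\ell_i$.

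Write $Y=\bar yI+Y_0$ with $\bar y=s+\tau/3$ and $\tr Y_0=0$, and put $\omega=(\frac12\tr Y_0^2)^{1/2}$. Then
\begin{equation}\label{eq_omega}
\omega^2=\sum\beta_i^2+\tfrac16\sum_{j<k}(y_j-y_k)^2\leq0.337\cdot2.43\,s\tau+\tfrac13w^2\leq0.89\,s\tau .
\end{equation}
The principal $2\times2$ minors of $Y$ add up to $3\bar y^2-\omega^2=s^2\sum a_i\leq3.075s^2$. Since $3\bar y^2\geq3s^2+2s\tau$, \eqref{eq_omega} gives $1.11\tau\leq0.075s$, and then $\omega\leq s/4$. Finally,
\[
s^3=\bar y^3-\bar y\omega^2+\det Y_0,\qquad|\det Y_0|\leq\tfrac2{\sqrt{27}}\,\omega^3,\qquad\bar y^3-s^3\geq s\tau\bar y .
\]
Hence $s\tau\leq\omega^2(1+0.385\,\omega/\bar y)\leq1.1\,\omega^2\leq0.98\,s\tau$. So $\tau=0$ and $\omega=0$, which means $Y=sI$ and $G=tI$.
\end{proof}

\section{Proof of Main Result}\label{sec_proof}
Let a lattice of volume 1 satisfy $\min_z\theta_\L(z;\alpha)\geq\min_z\theta_{\BCC}(z;\alpha)$. By Lemma \ref{lem_BCC}, its dilate by $\sqrt{\pi\alpha}$ is a competitor. By Lemma \ref{lem_Main2} and \eqref{eq_frame}, it is isometric to $\BCC$. This proves the first inequality of Theorem \ref{thm_main}, together with its equality case.

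The second inequality and its equality case follow from \eqref{eq_functional}. The extremal value is $T$ with $R=2^{1/3}\pi\alpha$. The product formula follows from \eqref{eq_1d} and \eqref{eq_T}. \qed

\section{Limits of Universal Optimality}
We now prove Theorem \ref{thm_sharp}, starting with the two limits in $\alpha$. Let $\L\subset\R^d$ have volume 1 and let $k$ be a shortest non-zero vector of $\L^*$. Average $\alpha^{d/2}\theta_\L(c;\alpha)$ over those $c\in\frac12\L/\L$ with $\cos(2\pi k\cdot c)=-1$. By \eqref{eq_functional}, the result is
\[
\sum_{x\in2\L^*}e^{-\pi|x|^2/\alpha}-\sum_{x\in k+2\L^*}e^{-\pi|x|^2/\alpha}.
\]
It follows that $1-\alpha^{d/2}\theta^c_\L(\alpha)$ and $1-\alpha^{d/2}\min_z\theta_\L(z;\alpha)$ both have the exact order $e^{-\pi|k|^2/\alpha}$ as $\alpha\to0$. So, in either problem, a lattice which is optimal for all $\alpha$ is dual to a densest lattice packing. For $d\leq8$ and $d=24$, the densest lattice is known and unique \cite{CS,CK09}.

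As $\alpha\to\infty$, the quantity $-\frac1{\pi\alpha}\log\theta_\L(z;\alpha)$ tends to the squared distance from $z$ to $\L$, uniformly in $z$.

Below, $\L(A,B,C)$ is the lattice $\{n\in\Z^3\mid n_1+n_2+n_3\text{ even}\}$ in $\R^3$ with the norm $Ax_1^2+Bx_2^2+Cx_3^2$. Its squared volume is $4ABC$, and $\L(t,2t,2t)$ is body-centered cubic. We compare lattices of equal volume, which can be rescaled to volume 1.

\begin{proof}[Proof of Theorem \ref{thm_sharp}(1)]
For $d=3$, the only candidate is $\BCC$. For $\L(A,B,C)$, the values of $\Theta$ at the seven non-zero half-periods are
\[
\tfrac12\big(\vt_3(A)\vt_3(B)\vt_3(C)-\vt_4(A)\vt_4(B)\vt_4(C)\big),\qquad\tfrac12\vt_3(A)\vt_2(B)\vt_2(C),
\]
and those obtained from the second by permuting $A,B,C$. For the body-centered cubic lattice $\L(2,4,4)$, the first value is less than $0.3444$. Now take $A=B=2.485$ and $C=32/A^2$, which gives the same volume. The three distinct values exceed $0.3448$, $0.3456$ and $0.59$. So $\BCC$ is not optimal for $t=2$.

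For $d=8$ and $d=24$, the only candidates are $\mathsf{E}_8$ and the Leech lattice. In both, the lattice points nearest to a most distant half-period $c$ are $c\pm x_1,\dots,c\pm x_d$ with orthogonal vectors $x_i$ of equal length \cite{CS}. Modulo the lattice, there are finitely many such $c$. Choose a symmetric matrix $H$ of trace zero with $x_1\cdot Hx_1\neq0$ for each of them. As $\sum x_i\cdot Hx_i=0$, each $c$ has an $x_i$ with $x_i\cdot Hx_i<0$. For small $\delta>0$, the map $e^{\delta H}$ therefore preserves the volume and decreases the largest distance from a half-period to the lattice. The deformed lattice has a larger $\theta^c$ for large $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}(2)]
Let $\L=\L(A_1,A_2,A_3)=\L(10,17,19)$, and let $\L_0$ be the body-centered cubic lattice of the same volume. Then $t^3=807.5$. A deep hole $z_0$ of $\L_0$ has squared distance $\frac54t>11.63$ from $\L_0$. Put
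\[
\Delta_\alpha(x)=\theta_\L(x;\alpha)-\theta_{\L_0}(z_0;\alpha).
\]
Since $\frac1{19}<\frac14(\frac1{10}+\frac1{17}+\frac1{19})$, the lattice $\L^*$ has a single pair of shortest vectors. Their squared length is $\frac1{19}$, which is less than the minimum $\frac1{2t}$ of $\L_0^*$. By Poisson summation, suitable positive multiples of $\Delta_\alpha$ converge uniformly to $\cos2\pi x_3$ as $\alpha\to0$.

We claim that every point with $\cos2\pi x_3\leq0$ has squared distance at most $11.53$ from $\L$. By reflections in the planes $x_i\in\Z$, we may assume $x\in[0,1]^3$. Put $u_i=A_i|x_i-\frac12|\leq A_i/2$ and $m=\min u_i\leq\frac{19}4$. Four vertices of the cube lie in $\L$, and we may prescribe any two coordinates of such a vertex. So the squared distance is at most
\[
\tfrac14\sum A_i+2m-\sum u_i\Big(1-\frac{u_i}{A_i}\Big)\leq11.5-m+m^2\sum\frac1{A_i}<11.53 .
\]
By compactness there is $\delta\in(0,1)$ such that the squared distance is at most $11.6$ on $K=\{x\mid\cos2\pi x_3\leq2\delta\}$.

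Choose $\alpha_1$ small and $m_1>0$ with $|m_1\Delta_{\alpha_1}-\cos2\pi x_3|\leq\delta/2$. For $\alpha_2$ large, put $m_2=\delta/\theta_{\L_0}(z_0;\alpha_2)$. Then $m_2\Delta_{\alpha_2}\geq3$ on $K$, and $m_2\Delta_{\alpha_2}\geq-\delta$ everywhere. Thus $m_1\Delta_{\alpha_1}+m_2\Delta_{\alpha_2}\geq\delta/2$ on $\R^3$. So $\L$ is strictly better than $\L_0$ for the potential $f(r)=m_1e^{-\pi\alpha_1r}+m_2e^{-\pi\alpha_2r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}(3)]
The candidates are $\mathsf{D}_4^*$, $\mathsf{D}_5^*$, $\mathsf{E}_6^*$, $\mathsf{E}_7^*$ and $\mathsf{E}_8$. At equal volume, each has a larger covering radius than $\mathsf{A}_d^*$ \cite[Chap.~2]{CS}. So each is beaten by $\mathsf{A}_d^*$ for large $\alpha$.
\end{proof}

\section{Appendix: Parametrization of Three-Dimensional Lattices}\label{sec_param}
We recall the two classical reductions used above.

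By Selling's theorem (see \cite{CS92}), every lattice $\L\subset\R^3$ has an obtuse superbase. This is a generating set $v_0,\dots,v_3$ with $\sum v_i=0$ and $p_{ij}:=-v_i\cdot v_j\geq0$ for $i\neq j$. It satisfies
\begin{equation}\label{eq_selling_form}
\Big|\sum n_iv_i\Big|^2=\sum_{i<j}p_{ij}(n_i-n_j)^2 .
\end{equation}
Put $e_i=\frac12(v_0+v_i)$. Then $v_0=e_1+e_2+e_3$ and $v_i=e_i-e_j-e_k$, which gives \eqref{eq_frame} and \eqref{eq_selling}. The vector $v_0+v_i$ minimizes every term of \eqref{eq_selling_form} within its class modulo $2\L$. Hence $e_i$ is a shortest vector of the coset $\L+e_i$.

A Korkine--Zolotareff basis of a three-dimensional lattice starts with an arbitrary shortest vector. Its second vector has the shortest possible non-zero projection along the first. By \cite{KZ}, the squared Gram--Schmidt lengths $A,B,C$ of such a basis satisfy
\[
B\geq\tfrac34A,\qquad C\geq\tfrac34B,\qquad C\geq\tfrac23A .
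\]
Consequently $A^3\leq2ABC\leq4C^3$. For $ABC=4t^3$, this gives $A\leq2t$ and $C\geq2^{1/3}t$.

\begin{thebibliography}{99}

\bibitem{BMVZ} C.~Bachoc, P.~Moustrou, F.~Vallentin, and M.~C.~Zimmermann. Polarization of lattices: Stable cold spots and spherical designs. arXiv:2502.08819.

\bibitem{Bae} A.~Baernstein II. A minimum problem for heat kernels of flat tori. In \emph{Extremal Riemann Surfaces}, Contemp. Math. 201, pages 227--243. AMS, 1997.

\bibitem{Bam} R.~P.~Bambah. On lattice coverings by spheres. \emph{Proc. Nat. Inst. Sci. India}, 20:25--52, 1954.

\bibitem{Bar} E.~S.~Barnes. The covering of space by spheres. \emph{Canad. J. Math.}, 8:293--304, 1956.

\bibitem{BF} L.~B\'etermin and M.~Faulhuber. Maximal theta functions -- Universal optimality of the hexagonal lattice for Madelung-like lattice energies. \emph{J. Anal. Math.}, 149:307--341, 2023. arXiv:2007.15977.

\bibitem{BFS} L.~B\'etermin, M.~Faulhuber, and S.~Steinerberger. A variational principle for Gaussian lattice sums. arXiv:2110.06008.

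\bibitem{BK} L.~B\'etermin and H.~Kn\"upfer. On Born's conjecture about optimal distribution of charges for an infinite ionic crystal. \emph{J. Nonlinear Sci.}, 28:1629--1656, 2018.

\bibitem{BP} L.~B\'etermin and M.~Petrache. Dimension reduction techniques for the minimization of theta functions on lattices. \emph{J. Math. Phys.}, 58:071902, 2017.

\bibitem{CK07} H.~Cohn and A.~Kumar. Universally optimal distribution of points on spheres. \emph{J. Amer. Math. Soc.}, 20:99--148, 2007.

\bibitem{CK09} H.~Cohn and A.~Kumar. Optimality and uniqueness of the Leech lattice among lattices. \emph{Ann. of Math.}, 170:1003--1050, 2009.

\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.~D.~Miller, D.~Radchenko, and M.~Viazovska. Universal optimality of the $E_8$ and Leech lattices and interpolation formulas. \emph{Ann. of Math.}, 196:983--1082, 2022.

\bibitem{CS92} J.~H.~Conway and N.~J.~A.~Sloane. Low-dimensional lattices. VI. Voronoi reduction of three-dimensional lattices. \emph{Proc. Roy. Soc. London A}, 436:55--68, 1992.

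\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane. \emph{Sphere Packings, Lattices and Groups}. Springer, third edition, 1999.

\bibitem{FS} M.~Faulhuber and S.~Steinerberger. Optimal Gabor frame bounds for separable lattices and estimates for Jacobi theta functions. \emph{J. Math. Anal. Appl.}, 445:407--422, 2017.

\bibitem{KZ} A.~Korkine and G.~Zolotareff. Sur les formes quadratiques. \emph{Math. Ann.}, 6:366--389, 1873.

\bibitem{LW} S.~Luo and J.~Wei. On Sarnak--Str\"ombergsson conjecture. arXiv:2609.17356.

\bibitem{Mon} H.~L.~Montgomery. Minimal theta functions. \emph{Glasgow Math. J.}, 30:75--85, 1988.

\bibitem{OAI} OpenAI. Universal optimality of the triangular lattice. Preprint, September 2026. Available at github.com/openai/math.

\bibitem{SS} P.~Sarnak and A.~Str\"ombergsson. Minima of Epstein's zeta function and heights of flat tori. \emph{Invent. Math.}, 165:115--151, 2006.

\end{thebibliography}

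\end{document}
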